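# A short proof of the grazing collisions limit for short-range potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Bihan and Winter proved that the linearized Boltzmann operator of a weak finite-range potential with a singularity of order $s\le 1$ converges, after rescaling, to the linearized Landau operator. At $s=1$ the scaling contains the Coulomb logarithm. We give a short, self-contained proof in the same norm and with at least the same rate. We label collisions by their distance of closest approach instead of their impact parameter. Both the deflection angle and the collision measure are then explicit, and the Born approximation reduces to $1-(1+2y)^{-1/2}=y+O(y^2)$. No second derivative of the potential is needed. The same formula also gives a short proof of their companion theorem for $s>1$.

## 1. Introduction

### 1.1 Setting

Let $s\ge0$. Let $f:[0,\infty)\to[0,\infty)$ be Lipschitz and nonincreasing, with $f_0:=f(0)>0$ and $f=0$ on $[1,\infty)$. Put
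$$
\Phi(x)=\phi(|x|),\qquad \phi(r)=r^{-s}f(r),\qquad x\in\mathbb R^3 .
$$
This includes all the potentials of [1, Assumption 2.1], where $f\in C_b^\infty(0,1)$.

Two particles of unit mass, with velocities $v\neq v_*$, interact through $\varepsilon\Phi$, where $0<\varepsilon<1$. Write
$$
w=v-v_*,\qquad \kappa=2\varepsilon/|w|^2 .
$$
Let $\rho>0$ be the impact parameter. By conservation of energy and angular momentum, the relative position at distance $t$ has radial speed $|w|(1-\rho^2/t^2-2\kappa\phi(t))^{1/2}$ and angular speed $|w|\rho/t^2$. This gives the textbook formulas [8, §18] for the distance of closest approach $r$ and the deflection angle $\theta\in[0,\pi]$:
$$
\rho^2=r^2\big(1-2\kappa\phi(r)\big),\qquad
\frac{\pi-\theta}{2}=\int_r^\infty\frac{\rho\,dt}{t^2\sqrt{1-\rho^2/t^2-2\kappa\phi(t)}} . \tag{1}
$$
If $f$ is only Lipschitz, we take (1) as the definition of the scattering. The radicand increases strictly with $t$ and decreases strictly with $\rho$. So $r$ is unique, $r\ge\rho$, and $r$ increases strictly with $\rho$. For $\rho\ge1$ we have $r=\rho$ and $\theta=0$.

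Let $\omega$ range over the unit circle $S_w$ orthogonal to $w$, with arc length $d\omega$. The outgoing velocities are
$$
v'=\frac{v+v_*+z}{2},\qquad v_*'=\frac{v+v_*-z}{2},\qquad z=w\cos\theta+|w|\,\omega\sin\theta .
$$
Given a function $\psi$ and the velocities $v,v_*$, set
$$
A(\theta)=\int_{S_w}\big[\psi(v')+\psi(v_*')-\psi(v)-\psi(v_*)\big]\,d\omega .
$$
Let $M(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$, and let $P$ be the orthogonal projection onto $w^\perp$. As in [1], the linearized Boltzmann and Landau operators are
$$
\mathcal L_\varepsilon\psi(v)=\int_{\mathbb R^3}|w|\left(\int_0^\infty A(\theta(\rho))\,\rho\,d\rho\right)M(v_*)\,dv_* , \tag{2}
$$
$$
\mathcal K\psi(v)=\frac{2\pi}{M(v)}\nabla_v\cdot\int_{\mathbb R^3}J\,M(v)M(v_*)\,dv_*,\qquad
J=\frac{P}{|w|}\big(\nabla\psi(v)-\nabla\psi(v_*)\big).
$$

The constants $C$, and those implied by $O(\cdot)$, depend only on $f$, $s$ and the exponents $\delta,\alpha$ below.

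### 1.2 Results

The main theorem is [1, Theorem 2.2].

**Theorem 1.** *Let $0\le s\le1$, and define*
$$
\begin{aligned}
&\mathfrak d_\varepsilon=\varepsilon^2, && c_\Phi=\int_0^1\left(\int_0^1\frac ru\,\phi'\Big(\frac ru\Big)\frac{du}{\sqrt{1-u^2}}\right)^2r\,dr &&\text{if } s<1,\\
&\mathfrak d_\varepsilon=\varepsilon^2|\log\varepsilon|, && c_\Phi=f_0^2 &&\text{if } s=1 .
\end{aligned}
$$
*Then $0<c_\Phi<\infty$, and for all $\psi\in C_b^3(\mathbb R^3)$,*
$$
\big\|\mathfrak d_\varepsilon^{-1}\mathcal L_\varepsilon\psi-c_\Phi\mathcal K\psi\big\|_{L^\infty(\mathbb R^3)}\le C\,|\log\varepsilon|^{-1}\|\psi\|_{C^3_b}. \tag{3}
$$
*If $s<1$, the factor $|\log\varepsilon|^{-1}$ can be replaced by $\varepsilon^\delta$ for any $\delta\in(0,1)$ with $s(2+\delta)<2$. In that case we also have, with $\hat\Phi(k)=\int e^{-ik\cdot x}\Phi(x)\,dx$,*
$$
c_\Phi=\frac1{32\pi^3}\int_{\{k_1=0\}}|k|^2|\hat\Phi(k)|^2\,dk_2\,dk_3 . \tag{4}
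$$

**On the constants.** The statement in the arXiv version of [1] has three misprints. In each case we use the value that the calculation in [1] produces.

- The limit is printed as $2\pi c_\Phi\mathcal K$, although $\mathcal K$ already contains the factor $2\pi$. The proof in [1, §3.2] obtains $2\pi c_\Phi\mathcal L_0$, where the operator $\mathcal L_0$ defined there equals $\mathcal K/2\pi$.
- The Coulomb constant is printed as $f(0)$. The proof of [1, Corollary 3.2] obtains $f(0)^2$.
- The printed Fourier identity, which concerns only $s<1$, differs from (4) by a factor $2\pi$. The last display of [1, §3.2] agrees with (4).

We also reprove the companion result [1, Theorem 2.4], where the normalization is $f_0=1$. It is not needed for Theorem 1.

**Theorem 2.** *Let $s>1$. Let $\mathcal L_\infty$ be the non-cutoff operator given by (1) and (2) for the potential $f_0|x|^{-s}$ with $\varepsilon=1$. If $0<\alpha\le1$ and $\alpha<2s-2$, then for all $\psi\in C_b^2(\mathbb R^3)$,*
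$$
\big|\varepsilon^{-2/s}\mathcal L_\varepsilon\psi(v)-\mathcal L_\infty\psi(v)\big|\le C\varepsilon^{\alpha/s}(1+|v|)^3\|\psi\|_{C_b^2}.
$$

### 1.3 Previous work and what is new

The grazing limit goes back to Landau. Starting from prescribed collision kernels, it was justified by Arsen'ev and Buryak [4], Degond and Lucquin-Desreux [5], Desvillettes [6], and Alexandre and Villani [7]. Desvillettes and Ricci [3] started from a smooth weak potential, in the Lorentz gas. For singular finite-range potentials the result is due to Le Bihan and Winter [1]. Le Bihan [2] uses it to derive the linearized Landau equation from Newton's laws, and refers to [1] for the proof. I know of no other proof.

The proof in [1] works at fixed $\rho$. Following [3], it makes an implicit, potential-dependent change of variable in (1). It expands the integrand into three terms and uses $\phi''$ to compare the force at the implicit point with the force on the straight line. It then computes the vector, tensor and third moments of the velocity jump, and treats small relative velocities separately.

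What is new here is the proof, which is simpler in three ways.

1. **There is no implicit function to estimate.** Although $r$ is an implicit function of $\rho$, both $\rho$ and $\theta$ are explicit functions of $r$. We keep $r$ as the integration variable to the end, so we never compare the force at two different points. This is why Lipschitz $f$ suffices.
2. **One scalar estimate covers all cases.** Estimate (10) below holds for every $s\in[0,1]$ and every $\kappa>0$. Together with Taylor's formula for the function $A$ of one variable, it gives (3). There are no tensor moments and no splitting of velocity space.
3. **The same formula handles $s>1$.** Concavity of one elementary function replaces the decomposition of phase space and the five-step analysis near the turning point in [1, §4].

The weaker hypothesis on $f$ and the power rate for $s<1$ are by-products.

The individual devices are classical. Rescaling the orbit integral by $r$ and expanding at fixed $r$ is standard in physics, for instance for the bending of light [9, §2.3]. Integrating over $r$ is familiar from numerical work on transport cross-sections. Expanding in $\theta$ after averaging over $\omega$ is the usual route to the Landau operator [5, 6]. The proofs below use no result from these works.

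## 2. An explicit formula for the angle

For $r>0$, $0<u<1$ and $y\ge0$, define
$$
D(r,u)=\frac{\phi(r)-\phi(r/u)}{1-u^2},\qquad
B(r)=\int_0^1\frac{D(r,u)\,du}{\sqrt{1-u^2}},\qquad
H(y)=1-\frac1{\sqrt{1+2y}} .
$$
Substitute $t=r/u$ in (1). Since $1=\rho^2/r^2+2\kappa\phi(r)$, the radicand becomes
$$
(1-u^2)\big(\rho^2/r^2+2\kappa D(r,u)\big).
$$
Since $\int_0^1(1-u^2)^{-1/2}du=\pi/2$, we obtain
$$
\boxed{\ \frac\theta2=\int_0^1H\Big(\frac{r^2}{\rho^2}\,\kappa D(r,u)\Big)\frac{du}{\sqrt{1-u^2}}\ } \tag{5}
$$
The function $H$ is increasing and concave, and $0\le y-H(y)\le\frac32y^2$.

To estimate $D$, write
$$
r^sD(r,u)=f(r)\,\frac{1-u^s}{1-u^2}+u^s\,\frac{f(r)-f(r/u)}{1-u^2}.
$$
We have $0\le 1-u^s\le C(1-u)$. Also, the set $[r,r/u]\cap[0,1]$ has length at most $(1-u)\min(1,r/u)$, so
$$
0\le f(r)-f(r/u)\le C(1-u)\min(1,r/u).
$$
Hence, uniformly in $r$ and $u$,
$$
0\le D(r,u)\le Cr^{-s},\qquad\text{and}\qquad r^sD(r,u)=f_0\,\frac{1-u^s}{1-u^2}+O(r)\quad\text{if } s\ge1. \tag{6}
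$$

For $s=1$, the identity $\int_0^1\frac{du}{(1+u)\sqrt{1-u^2}}=1$ now gives
$$
B(r)=f_0/r+O(1). \tag{7}
$$

Finally, $(1-u^2)^{-3/2}$ is the derivative of $u/\sqrt{1-u^2}$. Integrating by parts, with boundary terms that vanish by (6), we get
$$
B(r)=-\int_0^1\frac ru\,\phi'\Big(\frac ru\Big)\frac{du}{\sqrt{1-u^2}}. \tag{8}
$$
Thus $c_\Phi=\int_0^1B(r)^2r\,dr$ for $s<1$. This is finite by (6). It is positive because $D(r,u)>0$ whenever $f(r)>0$ and $u<r$.

## 3. The moments of the angle

Set
$$
S_j=\kappa^{-2}\int_0^1(\theta/2)^j\rho\,d\rho\qquad(j=2,3),
$$
and write $\log_+=\max(\log,0)$.

**Lemma 3.** *Let $\delta$ be as in Theorem 1. For every $\kappa>0$,*
$$
\begin{aligned}
|S_2-c_\Phi|+S_3&\le C\kappa^\delta &&\text{if } s<1,\\
|S_2-f_0^2\log_+(1/\kappa)|+S_3&\le C &&\text{if } s=1 .
\end{aligned}
$$

*Proof.* Put $\tau=\tau(r)=4f_0\kappa r^{-s}$. Choose $R\in[0,1]$ so that $\tau>1$ on $(0,R)$ and $\tau\le1$ on $(R,1)$. Either interval may be empty.

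On $(R,1)$ we have $2\kappa\phi\le\tau/2\le1/2$ and $\kappa r|\phi'|\le C\tau$. So the first equation in (1) is an increasing, locally Lipschitz change of variable there, and
$$
\frac{r^2}{\rho^2}=1+O(\tau),\qquad
\rho\,d\rho=(1-2\kappa\phi-\kappa r\phi')\,r\,dr=(1+O(\tau))\,r\,dr .
$$
By (6), $\kappa D=O(\tau)$ and $\kappa B=O(\tau)$. Inserting $H(y)=y+O(y^2)$ into (5) gives $\theta/2=\kappa B(r)+O(\tau^2)$. Therefore, on $(R,1)$,
$$
(\theta/2)^2\rho\,d\rho=\big(\kappa^2B^2+O(\tau^3)\big)\,r\,dr,\qquad
(\theta/2)^3\rho\,d\rho=O(\tau^3)\,r\,dr. \tag{9}
$$
The remaining collisions have $\rho\le r\le R$. Since $\theta\le\pi$, they contribute $O(R^2)$ to each of the two integrals. Thus
$$
\Big|S_2-\int_R^1B^2\,r\,dr\Big|+S_3\le\frac C{\kappa^2}\int_0^1\min(1,\tau^3)\,r\,dr. \tag{10}
$$

Suppose $s<1$. Then $\min(1,\tau^3)\le\tau^{2+\delta}$ everywhere, and $\kappa^2B^2\le C\tau^2\le C\tau^{2+\delta}$ on $(0,R)$. So both the right side of (10) and the missing part $\int_0^RB^2r\,dr$ of $c_\Phi$ are at most
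$$
C\kappa^{-2}\int_0^1\tau^{2+\delta}\,r\,dr\le C\kappa^\delta .
$$
Here we used $s(2+\delta)<2$.

Suppose $s=1$. Then $\int_0^\infty\min(1,\tau^3)\,r\,dr=\frac32(4f_0\kappa)^2$, so the right side of (10) is bounded. Since $R=\min(1,4f_0\kappa)$, formula (7) gives
$$
\int_R^1B^2\,r\,dr=f_0^2\log(1/R)+O(1)=f_0^2\log_+(1/\kappa)+O(1).\qquad\square
$$

## 4. Proof of Theorem 1

**Lemma 4.** *We have $A(0)=A'(0)=0$ and, for all $\theta$,*
$$
|A''(\theta)|\le C|w|^2\|\psi\|_{C_b^2},\qquad |A'''(\theta)|\le C(|w|^2+|w|^3)\|\psi\|_{C_b^3}.
$$
*Moreover,*
$$
\mathcal K\psi(v)=8\int_{\mathbb R^3}|w|^{-3}A''(0)\,M(v_*)\,dv_* . \tag{11}
$$

*Proof.* Let $F(z)=\psi\big(\frac{v+v_*+z}2\big)+\psi\big(\frac{v+v_*-z}2\big)$, so that $A(\theta)=\int_{S_w}(F(z)-F(w))\,d\omega$. Since $F$ is even, $|\nabla F(z)|\le C|z|\|\psi\|_{C_b^2}$.

Denote $\theta$-derivatives by dots. Then $\ddot z=-z$ and $|z|=|\dot z|=|w|$. The first three derivatives of $F(z)$ are
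$$
\nabla F\cdot\dot z,\qquad
\nabla^2F[\dot z,\dot z]-\nabla F\cdot z,\qquad
\nabla^3F[\dot z,\dot z,\dot z]-3\nabla^2F[z,\dot z]-\nabla F\cdot\dot z .
$$
This proves the two bounds.

At $\theta=0$ we have $z=w$ and $\dot z=|w|\omega$. Since $\int\omega\,d\omega=0$ and $\int\omega\otimes\omega\,d\omega=\pi P$, we get $A(0)=A'(0)=0$ and
$$
\begin{aligned}
A''(0)&=\frac\pi4|w|^2P:\big(\nabla^2\psi(v)+\nabla^2\psi(v_*)\big)-\pi\,w\cdot\big(\nabla\psi(v)-\nabla\psi(v_*)\big)\\
&=\frac\pi4|w|^3\,(\nabla_v-\nabla_{v_*})\cdot J .
\end{aligned}
$$
The second equality uses $\nabla_w\cdot(P/|w|)=-2w/|w|^3$.

The field $J$ is bounded, and its first derivatives are at most $C\|\psi\|_{C^2_b}/|w|$, which is locally integrable. We may therefore differentiate under the integral and integrate by parts. Using $\nabla M(v)=-vM(v)$ and $v\cdot J=v_*\cdot J$, we find
$$
\mathcal K\psi(v)=2\pi\int(\nabla_v\cdot J-v_*\cdot J)\,M(v_*)\,dv_*
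=2\pi\int\big[(\nabla_v-\nabla_{v_*})\cdot J\big]M(v_*)\,dv_* .
$$
This is (11). $\square$

**Proof of the convergence estimates.** Normalize $\|\psi\|_{C_b^3}=1$. By Lemma 4 and Taylor's formula,
$$
A(\theta)=2A''(0)(\theta/2)^2+O\big((|w|^2+|w|^3)\theta^3\big).
$$
Since $\kappa^2=4\varepsilon^2|w|^{-4}$, it follows that
$$
\varepsilon^{-2}|w|\int_0^\infty A(\theta)\,\rho\,d\rho=8|w|^{-3}A''(0)\,S_2+O\big((1+|w|^{-1})S_3\big).
$$
Integrate against $M(v_*)$, and use (11) and $|A''(0)|\le C|w|^2$. For any number $\Lambda$ we obtain
$$
\big|\varepsilon^{-2}\mathcal L_\varepsilon\psi(v)-\Lambda\mathcal K\psi(v)\big|
\le C\int_{\mathbb R^3}\left[\frac{|S_2-\Lambda|+S_3}{|w|}+S_3\right]M(v-w)\,dw. \tag{12}
$$
Because $M$ is bounded and integrable,
$$
\sup_v\int_{\mathbb R^3}|w|^{-p}M(v-w)\,dw<\infty\qquad\text{for }0\le p<3 .
$$

If $s<1$, take $\Lambda=c_\Phi$. By Lemma 3, the bracket in (12) is at most $C\varepsilon^\delta(|w|^{-1-2\delta}+|w|^{-2\delta})$. Since $\delta<1$, the right side of (12) is at most $C\varepsilon^\delta$, uniformly in $v$. This gives the power rate. It also gives (3), because $\varepsilon^\delta\le C|\log\varepsilon|^{-1}$.

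If $s=1$, take $\Lambda=f_0^2|\log\varepsilon|$. The map $t\mapsto\max(t,0)$ is 1-Lipschitz, so
$$
\big|\log_+(1/\kappa)-\log(1/\varepsilon)\big|\le\big|\log(|w|^2/2)\big| .
$$
By Lemma 3, the bracket in (12) is at most $C(1+|w|^{-2})$. So the right side of (12) is at most $C$, uniformly in $v$. Dividing by $|\log\varepsilon|$ gives (3).

**Proof of (4).** Let $s<1$, so that $\Phi\in W^{1,1}(\mathbb R^3)$. For $b\in\mathbb R^2$ put
$$
G(b)=\int_{\mathbb R}\nabla_b\Phi(x_1,b)\,dx_1 .
$$
Its Fourier transform on $\mathbb R^2$ is $ik\,\hat\Phi(0,k)$. The substitution $|x_1|=|b|\sqrt{1-u^2}/u$ and formula (8) give $G(b)=-2B(|b|)\,b/|b|$. By Plancherel's theorem,
$$
8\pi c_\Phi=\int_{\mathbb R^2}|G|^2\,db=\frac1{4\pi^2}\int_{\mathbb R^2}|k|^2|\hat\Phi(0,k)|^2\,dk .
$$
This completes the proof of Theorem 1. $\square$

## 5. Proof of Theorem 2

Normalize $\|\psi\|_{C_b^2}=1$ and put $\ell=\kappa^{1/s}$. Let $\bar r$ and $\bar\theta$ be given by (1) for the potential $\bar\phi(t)=f_0t^{-s}$, with the same $\rho$ and $\kappa$. Formula (5) holds for them, with
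$$
\bar D(\bar r,u)=f_0\,\bar r^{-s}\,\frac{1-u^s}{1-u^2},\qquad\text{where}\quad \frac12\le\frac{1-u^s}{1-u^2}\le s .
$$
By homogeneity, $\bar\theta$ depends only on $\rho/\ell$. Replacing $\theta$ by $\bar\theta$ in (2) therefore gives exactly $\varepsilon^{2/s}\mathcal L_\infty\psi$. It remains to compare $\theta$ with $\bar\theta$.

**The distances.** Since $\phi\le\bar\phi$, we have $r\le\bar r$. One of the two terms in $1=\rho^2/\bar r^2+2f_0(\ell/\bar r)^s$ is at least $1/2$, so $\bar r\le C(\rho+\ell)$. Moreover,
$$
1=\frac{\rho^2}{r^2}+\frac{2\kappa f(r)}{r^s}
\ge\frac{\bar r}{r}\,\frac{f(r)}{f_0}\left(\frac{\rho^2}{\bar r^2}+\frac{2\kappa f_0}{\bar r^s}\right)
=\frac{\bar r}{r}\,\frac{f(r)}{f_0}.
$$
Hence $1-C\bar r\le r/\bar r\le1$.

**The angles.** If $\rho\ge\ell$, then $\rho\le r\le\bar r\le C\rho$. So (5), (6) and $H(y)\le y$ give $\theta+\bar\theta\le C(\ell/\rho)^s$. Both angles are always at most $\pi$, so for all $\rho$,
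$$
\theta+\bar\theta\le Cm,\qquad m:=\min\big(1,(\ell/\rho)^s\big). \tag{13}
$$

Suppose that $\bar r$ is below a small fixed constant. By (6), the ratio of the arguments of $H$ in the formulas for $\theta$ and $\bar\theta$ is
$$
\lambda=(r/\bar r)^{2-s}(1+O(r))=1+O(\bar r),
$$
uniformly in $u$. Since $H$ is increasing and concave with $H(0)=0$, we have $|H(\lambda y)-H(y)|\le|\lambda-1|H(y)$. Thus $|\theta-\bar\theta|\le C\bar r\,\bar\theta$. For larger $\bar r$ we use (13) directly. In all cases,
$$
|\theta-\bar\theta|\le C\min(1,\bar r)\,m\le C(\rho+\ell)^\alpha m. \tag{14}
$$

**The operators.** Lemma 4 gives $|A'(t)|\le C|w|^2t$ for $t\ge0$. By (13), (14) and $\alpha<2s-2$,
$$
\int_0^\infty|A(\theta)-A(\bar\theta)|\,\rho\,d\rho
\le C|w|^2\int_0^\infty(\rho+\ell)^\alpha m^2\rho\,d\rho
\le C|w|^2\ell^{2+\alpha}.
$$
Multiply by $\varepsilon^{-2/s}|w|M(v_*)$ and integrate:
$$
\big|\varepsilon^{-2/s}\mathcal L_\varepsilon\psi(v)-\mathcal L_\infty\psi(v)\big|
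\le C\varepsilon^{\alpha/s}\int_{\mathbb R^3}|w|^{3-2(2+\alpha)/s}M(v-w)\,dw .
$$
The exponent of $|w|$ lies in $(-1,3)$, so the integral is at most $C(1+|v|)^3$. The same bounds show that the $(\rho,v_*)$-integral defining $\mathcal L_\infty\psi$ converges absolutely, since the one defining $\mathcal L_\varepsilon\psi$ does. $\square$
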